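\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{On the Globally Optimal Input Covariance for Correlated Rayleigh MISO Wiretap Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ergodic secrecy rate of a multiple-input single-output (MISO) wiretap channel with correlated Rayleigh fading, when the transmitter knows only the two channel covariances. Maximizing this rate over the input covariance is a non-convex problem, for which Li and Petropulu gave necessary conditions. We prove that, whenever a positive rate exists, their conditions have exactly one solution, which is the global optimum. This holds for all covariances, all numbers of antennas and every signal-to-noise ratio (SNR). We bound the loss of any input covariance by the amount by which it violates the conditions, and we obtain a tight rank bound and a globally convergent iteration. The proof rests on a matrix convexity property of the inverse of a Gaussian moment map. We also disprove two natural extensions. The conditions are not sufficient when the legitimate channel is known to the transmitter. Moreover, the optimized Gaussian rate equals the secrecy capacity at every SNR if and only if the two covariances are proportional.
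\end{abstract}

\section{Introduction}

The wiretap channel of Wyner \cite{Wyner} and of Csisz\'ar and K\"orner \cite{CK} describes how fast a message can be sent reliably to one receiver while it is hidden from another. Under fast fading, the transmitter often has to choose its input from the channel statistics alone. For the correlated Rayleigh MISO channel, Li and Petropulu \cite[Theorem 1]{LP} wrote the Karush--Kuhn--Tucker (KKT) conditions for the best Gaussian input covariance as two matrix equations. They searched for a solution by a fixed point iteration, with no guarantee that the result is optimal. Lin and Lin \cite{LinLin} solved the case in which both covariances are multiples of the identity: uniform power is then optimal and achieves the secrecy capacity. This was extended to receivers with several antennas in \cite{LinLin2}. A large-system approximation of the ergodic rate was developed in \cite{Girnyk}. Recently, Leroy \emph{et al.} \cite{Leroy} showed that Gaussian inputs are optimal when the legitimate channel is less noisy on average, and that they can be suboptimal otherwise.

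More is known for channels that are fixed and known to all terminals. Mukherjee \emph{et al.} \cite{Mukherjee} proved that the KKT point is then unique, and the rank of the optimal covariance is bounded by the number of positive eigenvalues of the difference channel \cite{Loyka}. The proof in \cite{Mukherjee} uses resolvent identities, which are lost after averaging over the fading. To our knowledge, neither result was known for correlated fading.

The contributions of this paper are as follows.
\begin{itemize}
\item With statistical information on both channels, the conditions of \cite{LP} are necessary \emph{and sufficient}, and their solution is unique. Their residual gives an explicit bound on the distance to the optimal rate (Theorem \ref{th:main}). Sufficiency also holds under per-antenna power constraints.
\item The rank of the optimal covariance is at most the number of positive eigenvalues of the difference of the channel covariances. The optimal rate increases strictly with the SNR.
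\item With a known legitimate channel, the same conditions can hold at a suboptimal point of positive rate (Theorem \ref{th:b}).
\item The Gaussian rate is the secrecy capacity at every SNR exactly when the covariances are proportional (Theorem \ref{th:cap}).
\item A conditional gradient iteration converges to the optimum from any starting point, with error $O(1/k)$ (Theorem \ref{th:alg}).
\end{itemize}
Two ideas are borrowed. We replace the legitimate channel by a better one, as in the enhancement argument of Liu and Shamai \cite{LS}. We also propagate matrix inequalities along a flow, as in Hamilton's maximum principle for tensors \cite{Hamilton}. The main new ingredient is Lemma \ref{lem:key}.

The model is given in \S\ref{sec:model}, and the moment map is studied in \S\ref{sec:calc}. The optimality conditions are treated in \S\ref{sec:opt} and the dependence on the SNR in \S\ref{sec:snr}. The comparison with capacity is in \S\ref{sec:high}, the iteration in \S\ref{sec:alg}, and the conclusion in \S\ref{sec:concl}. The longer proofs are in the appendices.

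\subsection{Notation}
The superscript $\dagger$ denotes conjugate transposition, and $\|\cdot\|$ is the Euclidean or Frobenius norm. We write $A\succeq B$ ($A\succ B$) if $A-B$ is positive semi-definite (definite). Gradients and adjoints refer to the inner product $\Tr(XY)$ on Hermitian matrices, and $\mathrm{D}\varphi(A)[X]$ is the derivative of $\varphi$ at $A$ in the direction $X$. A function is smooth on the cone $A\succeq0$ if all its derivatives extend continuously to the boundary. Logarithms are natural, and $\log^+x=\max\{0,\log x\}$.

\section{System Model and Problem Statement}\label{sec:model}

A transmitter with $n$ antennas sends $x\in\mathbb{C}^n$ with average power at most $\rho>0$. The legitimate receiver and the eavesdropper observe
\[
y_R=h_R^\dagger x+v_R,\qquad y_E=h_E^\dagger x+v_E,\qquad v_R,v_E\sim\CN(0,1).
\]
The fading is independent across channel uses and known at the receivers. The transmitter knows only that $h_E\sim\CN(0,\Sigma_E)$, with $\Sigma_E\succ0$. As in \cite{LP}, there are two cases for the legitimate channel:
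\begin{itemize}
\item[a)] $h_R\sim\CN(0,\Sigma_R)$ is independent of $h_E$, and the transmitter knows only $\Sigma_R\succ0$;
\item[b)] $h_R$ is fixed and known to the transmitter.
\end{itemize}
Let $\Omega=\{Q\succeq0:\Tr Q=1\}$. The input $x\sim\CN(0,\rho Q)$ gives the ergodic secrecy rate
\[
C_s(Q)=\E\log(1+\rho h_R^\dagger Qh_R)-\E\log(1+\rho h_E^\dagger Qh_E),
\]
whose gradient is
\[
\Theta(Q)=\E\frac{\rho h_Rh_R^\dagger}{1+\rho h_R^\dagger Qh_R}-\E\frac{\rho h_Eh_E^\dagger}{1+\rho h_E^\dagger Qh_E}.
\]
The problem is to find $C^\circ=\max_{Q\in\Omega}C_s(Q)$. By \cite[Theorem 1]{LP}, in both cases a maximizer satisfies
\begin{equation}\label{kkt}
Q\Theta=\Theta Q=\Tr(Q\Theta)\,Q,\qquad \lambda_{\max}(\Theta)=\Tr(Q\Theta).
\end{equation}
For $Q\in\Omega$ define the residual
\[
\gamma(Q)=\lambda_{\max}(\Theta(Q))-\Tr(Q\Theta(Q))\ge0 .
\]
Since $\lambda_{\max}(\Theta)I-\Theta\succeq0$, condition \eqref{kkt} is equivalent to $\gamma(Q)=0$. If $u$ is a unit eigenvector for $\lambda_{\max}(\Theta)$, then $\gamma(Q)$ is the derivative of $C_s$ in the feasible direction $uu^\dagger-Q$. Hence every local maximizer satisfies \eqref{kkt}.

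In case a), $C^\circ>0$ if and only if
\begin{equation}\label{A}
\Sigma_R-\Sigma_E\ \text{has a positive eigenvalue}
\end{equation}
\cite[Lemma 1]{LP}. Thus \eqref{A} excludes only the trivial problem.

\section{Calculation of the Ergodic Rate and Its Gradient}\label{sec:calc}

For $A\succeq0$ and $g\sim\CN(0,A)$, put
\[
f(A)=\E\log(1+\|g\|^2),\qquad c(A)=\E\frac1{1+\|g\|^2},\qquad M(A)=\E\frac{gg^\dagger}{1+\|g\|^2}.
\]
Then $\Tr M=1-c$. Also $c(A)\to0$ as $\|A\|\to\infty$, so a positive lower bound on $c(A)$ gives an upper bound on $\|A\|$.

\begin{lemma}\label{lem:f}
We have $\nabla f(A)\succeq I/(1+2\Tr A)$. If $0\preceq A\preceq A'$, then
\[
f(A')-f(A)\le2\log\big(c(A)/c(A')\big).
\]
\end{lemma}
The proof is in Appendix \ref{app:f}.

\begin{lemma}\label{lem:diff}
The map $A\mapsto M(A)$ is a diffeomorphism from $\{A\succ0\}$ onto $\{M\succ0:\Tr M<1\}$.
\end{lemma}
The proof is in Appendix \ref{app:diff}.

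The next lemma says that the inverse map is matrix monotone, and that it is matrix convex in the variable $M/(1-\Tr M)$.

\begin{lemma}\label{lem:key}
Let $A,A'\succ0$.
\begin{enumerate}
\item If $X\succ0$, then $\mathrm{D}M(A)^{-1}[X]\succ0$.
\item There is a matrix $\mathcal{E}(A,A')\succeq0$ such that
\begin{equation}\label{tangent}
M(A')-M(A)=\frac{c(A')}{c(A)}\,\mathrm{D}M(A)\big[A'-A-\mathcal{E}(A,A')\big].
\end{equation}
For $A,A'$ in any bounded set, $\Tr\mathcal{E}(A,A')\ge\kappa\|A'-A\|^2$, where $\kappa>0$ depends only on the set.
\end{enumerate}
\end{lemma}
The proof is in Appendix \ref{app:key}.

To apply these lemmas, let $h\sim\CN(0,\Sigma)$ and define
\[
F(Q,\Sigma)=\E\log(1+h^\dagger Qh),\qquad
\Gamma(Q,\Sigma)=\nabla_QF=\E\frac{hh^\dagger}{1+h^\dagger Qh}.
\]
The matrices $\Sigma^{1/2}Q\Sigma^{1/2}$ and $Q^{1/2}\Sigma Q^{1/2}$ have the same eigenvalues, and $F(Q,\Sigma)$ is the value of $f$ at either of them. So $F$ is symmetric in its arguments and nondecreasing in each. For $Q,\Sigma\succ0$,
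\begin{align}
\Gamma(Q,\Sigma)&=Q^{-1/2}M(Q^{1/2}\Sigma Q^{1/2})Q^{-1/2}
=\Sigma^{1/2}\,\nabla f(\Sigma^{1/2}Q\Sigma^{1/2})\,\Sigma^{1/2},\label{gradQ}\\
\nabla_\Sigma F(Q,\Sigma)&=\Sigma^{-1/2}M(\Sigma^{1/2}Q\Sigma^{1/2})\Sigma^{-1/2}.\label{gradS}
\end{align}

\begin{lemma}\label{lem:order}
For $Q\succ0$, the map $\Sigma\mapsto\Gamma(Q,\Sigma)$ is a diffeomorphism from $\{\Sigma\succ0\}$ onto the convex set $\mathcal{D}_Q=\{\Gamma\succ0:\Tr(Q\Gamma)<1\}$. Its inverse preserves both $\preceq$ and $\prec$.
\end{lemma}
\begin{IEEEproof}
The first claim follows from \eqref{gradQ} and Lemma \ref{lem:diff}. For the second, integrate Lemma \ref{lem:key}(1) along a segment in $\mathcal{D}_Q$. For $\preceq$, use that $\mathrm{D}M(A)^{-1}$ preserves the closed cone by continuity.
\end{IEEEproof}

\section{Conditions for Optimal Input Covariance}\label{sec:opt}

Put $c_R(Q)=\E\,(1+\rho h_R^\dagger Qh_R)^{-1}$. The main result is the following.

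\begin{theorem}\label{th:main}
Consider case a) and assume \eqref{A}. For every $n$ and every $\rho>0$:
\begin{enumerate}
\item The equations \eqref{kkt} have exactly one solution $Q^\circ$ in $\Omega$, and it is the unique maximizer of $C_s$. There is $\kappa>0$ such that
\begin{equation}\label{growth}
C_s(Q)\le C_s(Q^\circ)-\kappa\|Q-Q^\circ\|^2\qquad(Q\in\Omega).
\end{equation}
\item Every $Q\in\Omega$ with $\gamma(Q)<c_R(Q)$ satisfies
\begin{equation}\label{cert}
C^\circ-C_s(Q)\le-2\log\Big(1-\frac{\gamma(Q)}{c_R(Q)}\Big).
\end{equation}
\item The Hermitian form $\Sigma_R-\Sigma_E$ is positive definite on the range of $Q^\circ$. In particular, $\operatorname{rank}Q^\circ$ is at most the number of positive eigenvalues of $\Sigma_R-\Sigma_E$.
\end{enumerate}
\end{theorem}

\subsection{Only the statistics of $h_R$ are known}\label{sec:a}

In this subsection we assume \eqref{A}. We absorb $\rho$ into $\Sigma_R$ and $\Sigma_E$, so that
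\[
C_s(Q)=F(Q,\Sigma_R)-F(Q,\Sigma_E),\qquad\Theta(Q)=\Gamma(Q,\Sigma_R)-\Gamma(Q,\Sigma_E).
\]

\begin{lemma}\label{lem:pos}
For every $Q\succeq0$, $\lambda_{\max}(\Theta(Q))>0$.
\end{lemma}
\begin{IEEEproof}
Suppose that $\Theta(Q)\preceq0$, and let $a>1$. Then
\[
\Gamma(Q,a\Sigma_E)-\Gamma(Q,\Sigma_E)=\E\frac{(a-1)h_Eh_E^\dagger}{(1+ah_E^\dagger Qh_E)(1+h_E^\dagger Qh_E)}\succ0 .
\]
Hence $\Gamma(Q,\Sigma_R)\prec\Gamma(Q,a\Sigma_E)$. This strict inequality persists at $Q+\epsilon I$ for small $\epsilon>0$, so Lemma \ref{lem:order} gives $\Sigma_R\prec a\Sigma_E$. Letting $a\downarrow1$ contradicts \eqref{A}.
\end{IEEEproof}

The next lemma compares the rates of two inputs. Its proof moves the eavesdropper's covariance to an enhanced legitimate covariance, along a path on which the gradient changes linearly.

\begin{lemma}\label{lem:basic}
Let $Q_0\succ0$, $W\succeq0$ and $W\succeq\Theta(Q_0)$. Put $\gamma=\Tr[Q_0(W-\Theta(Q_0))]$ and $c_R=c_R(Q_0)$, and assume $\gamma<c_R$. If $Q\succ0$ and $\Tr[W(Q-Q_0)]\le0$, then
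\begin{equation}\label{basic}
C_s(Q)\le C_s(Q_0)-2\log\Big(1-\frac{\gamma}{c_R}\Big)-\int_0^1\mu_r\Tr(WY_r)\dd r ,
\end{equation}
where $\mu_r>0$ and $Y_r\succeq0$ are defined in \eqref{muY}.
\end{lemma}
\begin{IEEEproof}
The matrix
\[
\Gamma(Q_0,\Sigma_E)+W=\Gamma(Q_0,\Sigma_R)+\big(W-\Theta(Q_0)\big)
\]
is positive definite, and its inner product with $Q_0$ is $1-c_R+\gamma<1$. So it lies in $\mathcal{D}_{Q_0}$. By Lemma \ref{lem:order}, there is a smooth path $\Sigma_r\succ0$ with
\begin{equation}\label{path}
\Gamma(Q_0,\Sigma_r)=\Gamma(Q_0,\Sigma_E)+rW\qquad(0\le r\le1),
\end{equation}
and it satisfies $\Sigma_E=\Sigma_0\preceq\Sigma_r\preceq\Sigma_1$ and $\Sigma_R\preceq\Sigma_1$. Moreover $c(Q_0^{1/2}\Sigma_1Q_0^{1/2})=c_R-\gamma$. Lemma \ref{lem:f} therefore gives
\begin{equation}\label{enh}
F(Q_0,\Sigma_1)\le F(Q_0,\Sigma_R)-2\log(1-\gamma/c_R).
\end{equation}

Let $A_r=\Sigma_r^{1/2}Q_0\Sigma_r^{1/2}$ and $A_r'=\Sigma_r^{1/2}Q\Sigma_r^{1/2}$, and define
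\begin{equation}\label{muY}
\mu_r=\frac{c(A_r')}{c(A_r)},\qquad Y_r=\Sigma_r^{-1/2}\mathcal{E}(A_r,A_r')\Sigma_r^{-1/2}.
\end{equation}
By \eqref{gradS} and \eqref{tangent},
\[
\nabla_\Sigma F(Q,\Sigma_r)-\nabla_\Sigma F(Q_0,\Sigma_r)
=\mu_r\,\mathrm{D}_Q\nabla_\Sigma F(Q_0,\Sigma_r)[Q-Q_0-Y_r].
\]
Take the inner product with $\mathrm{d}\Sigma_r/\mathrm{d}r$. The mixed second derivatives of $F$ commute, and $\frac{\mathrm{d}}{\mathrm{d}r}\nabla_QF(Q_0,\Sigma_r)=W$ by \eqref{path}. Hence
\[
\frac{\mathrm{d}}{\mathrm{d}r}\big[F(Q,\Sigma_r)-F(Q_0,\Sigma_r)\big]
=\mu_r\Tr[W(Q-Q_0-Y_r)]\le-\mu_r\Tr(WY_r).
\]
Integrating, and using $\Sigma_R\preceq\Sigma_1$, we obtain
\[
C_s(Q)\le F(Q,\Sigma_1)-F(Q,\Sigma_E)\le F(Q_0,\Sigma_1)-F(Q_0,\Sigma_E)-\int_0^1\mu_r\Tr(WY_r)\dd r .
\]
Together with \eqref{enh}, this is \eqref{basic}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}]
Let $Q_0,Q\in\Omega$ be positive definite, with $\gamma(Q_0)<c_R(Q_0)$. Put $\theta=\lambda_{\max}(\Theta(Q_0))$, which is positive by Lemma \ref{lem:pos}. Lemma \ref{lem:basic} applies with $W=\theta I$ and $\gamma=\gamma(Q_0)$. Dropping the integral in \eqref{basic}, and using continuity in $Q$ and $Q_0$, proves part 2).

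For part 1), a maximizer exists by compactness, so \eqref{kkt} has a solution. Let $Q^\circ$ be any solution, and let $Q_0\to Q^\circ$ through positive definite elements of $\Omega$. Then $\gamma\to0$, while $\theta$ and $c_R$ have positive limits. Since $c(A_1)=c_R-\gamma$ stays away from zero, $A_1$ stays bounded. By \eqref{gradQ}, Lemma \ref{lem:f} and \eqref{path},
\[
\Sigma_1\preceq(1+2\Tr A_1)\,\Gamma(Q_0,\Sigma_1)\preceq(1+2\Tr A_1)(\Sigma_E+\theta I).
\]
Thus all the $\Sigma_r$ lie in a fixed compact set of positive definite matrices. It follows that $A_r$ and $A_r'$ are uniformly bounded, and that $\mu_r$ is bounded below. By Lemma \ref{lem:key}(2), the integral in \eqref{basic} is at least $\kappa\|Q-Q_0\|^2$, with $\kappa>0$ independent of $Q$ and $Q_0$. In the limit we get \eqref{growth}, first for $Q\succ0$ and then on $\Omega$ by continuity. So every solution of \eqref{kkt} is the unique maximizer.

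For part 3), write $Q^\circ=V\hat QV^\dagger$ with $V^\dagger V=I$ and $\hat Q\succ0$. Then $V^\dagger\Gamma(Q^\circ,\Sigma)V=\Gamma(\hat Q,V^\dagger\Sigma V)$. By \eqref{kkt} and Lemma \ref{lem:pos},
\[
\Gamma(\hat Q,V^\dagger\Sigma_RV)-\Gamma(\hat Q,V^\dagger\Sigma_EV)=\lambda_{\max}(\Theta(Q^\circ))\,I\succ0 .
\]
Lemma \ref{lem:order}, in dimension $\operatorname{rank}Q^\circ$, gives $V^\dagger\Sigma_RV\succ V^\dagger\Sigma_EV$. The rank bound follows from the min--max principle.
\end{IEEEproof}

\begin{corollary}\label{cor:struct}
If $\Sigma_R-\Sigma_E$ has exactly one positive eigenvalue, then beamforming is optimal at every SNR. If $\Sigma_R$ and $\Sigma_E$ commute, then $Q^\circ$ is diagonal in every common orthonormal eigenbasis.
\end{corollary}
\begin{IEEEproof}
The first claim is part 3). By uniqueness, $Q^\circ$ commutes with every unitary matrix that commutes with both covariances. For the second claim, apply this to the matrices $\operatorname{diag}(\pm1,\dots,\pm1)$ in the common eigenbasis.
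\end{IEEEproof}

The second claim was proved in \cite{LP} when $\Sigma_E$ is a multiple of $I$ and $\Sigma_R$ has simple spectrum. The same symmetry shows that the rank bound is attained: for $\Sigma_E=I$ and $\Sigma_R=\operatorname{diag}(2I_k,\frac12I_{n-k})$, it gives $Q^\circ=\operatorname{diag}(I_k/k,0)$ by part 3).

\begin{corollary}\label{cor:lin}
Replace $\Omega$ by $\{Q\succeq0:\Tr(W_jQ)\le P_j,\ j=1,\dots,m\}$, where $W_j\succeq0$ and $P_j>0$. Then every KKT point is a global maximizer of $C_s$.
\end{corollary}
\begin{IEEEproof}
Let $Q_0$ be a KKT point with multipliers $\nu_j\ge0$, and put $W=\sum_j\nu_jW_j$. Then $W\succeq\Theta(Q_0)$ and $(W-\Theta(Q_0))Q_0=0$. Lemma \ref{lem:pos} shows that $W\ne0$, so $\Tr(WQ_0)=\sum_j\nu_jP_j>0$. Every feasible point is therefore a limit of matrices $Q\succ0$ with $\Tr(WQ)<\Tr(WQ_0)$. For such a $Q$, apply Lemma \ref{lem:basic} to $Q_0+\epsilon I$ and $W+\|\Theta(Q_0+\epsilon I)-\Theta(Q_0)\|I$. Letting $\epsilon\downarrow0$ gives $C_s(Q)\le C_s(Q_0)$.
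\end{IEEEproof}

\subsection{$h_R$ is known at the transmitter}

The necessary conditions \eqref{kkt} also hold in case b), but Theorem \ref{th:main} does not extend to it.

\begin{theorem}\label{th:b}
In case b), already for $n=2$, $C_s$ can have a local maximizer on $\Omega$ with positive rate that is not a global maximizer. In particular, \eqref{kkt} is not sufficient.
\end{theorem}
\begin{IEEEproof}
Take
\[
h_R=\begin{pmatrix}1\\0\end{pmatrix},\qquad\Sigma_E=h_Rh_R^\dagger-\rho\Delta,\qquad
\Delta=\frac1{200}\begin{pmatrix}-99&20\\20&-1\end{pmatrix}.
\]
For small $\rho>0$ we have $\Sigma_E\succ0$. Put $z=Q_{11}$. Expand the logarithms, and use $\E(h_E^\dagger Qh_E)^2=[\Tr(Q\Sigma_E)]^2+\Tr[(Q\Sigma_E)^2]=2z^2+O(\rho)$. This gives, uniformly on $\Omega$,
\[
C_s(Q)=\rho^2\big[\Tr(Q\Delta)+z^2/2\big]+O(\rho^3).
\]
For fixed $z$, the bracket is largest when $Q_{12}=p:=\sqrt{z(1-z)}$. Its value is then
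\[
q(z)=\frac3{200}-\frac12\Big(p-\frac15\Big)^2+\frac z{100}.
\]
We have $p=1/5$ at one point below $1/2$ and at one point above $0.9$. Hence
\[
0.015\le\max_{z\le1/2}q(z)\le0.02,\qquad q(1/2)=-0.025,\qquad\max_zq(z)>0.024 .
\]
For small $\rho$, a maximizer of $C_s$ on $\{Q\in\Omega:Q_{11}\le1/2\}$ therefore has $Q_{11}<1/2$, and its rate is strictly between $0$ and $C^\circ$. It is the required local maximizer.
\end{IEEEproof}

\section{Dependence of the Optimal Rate on $\rho$}\label{sec:snr}

From now on we consider case a). It was asked in \cite[\S V]{LP} whether $C_s(Q)>0$ implies $\partial C_s(Q)/\partial\rho>0$ when $\Sigma_R\nsucceq\Sigma_E$. The answer is yes for the optimal $Q$, and no in general.

\begin{corollary}\label{cor:snr}
Under \eqref{A}, $C^\circ$ is differentiable in $\rho>0$, and $\mathrm{d}C^\circ/\mathrm{d}\rho=\lambda_{\max}(\Theta(Q^\circ))/\rho>0$.
\end{corollary}
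\begin{IEEEproof}
We have $\partial C_s(Q)/\partial\rho=\Tr(Q\Theta)/\rho$. Since the maximizer is unique, Danskin's envelope theorem \cite{Danskin} shows that $\mathrm{d}C^\circ/\mathrm{d}\rho$ is this partial derivative at $Q^\circ$. Now use \eqref{kkt} and Lemma \ref{lem:pos}.
\end{IEEEproof}

For the negative answer, take $Q=I_2/2$, $\Sigma_E=2I_2$ and $\Sigma_R=\operatorname{diag}(5,2\delta)$. The slope of $C_s(Q)$ at $\rho=0$ is $\frac12+\delta>0$. Its limit as $\rho\to\infty$ tends to $\log\frac52-1<0$ as $\delta\downarrow0$. So for small $\delta$, there is an SNR at which the rate is positive and its derivative is negative.

\section{The Secrecy Capacity Under High SNR}\label{sec:high}

Let $C_{\rm sec}(\rho)$ be the secrecy capacity in case a), and put $C_G(\rho)=\max\{0,C^\circ\}$. These two quantities are identified in \cite{LP}, following \cite{Rezki}, whereas \cite{LinLin} treats $C_G$ as a lower bound. We determine when they agree at all SNRs. Let $\lambda_+$ and $\lambda_-$ be the largest and smallest eigenvalues of $\Sigma_E^{-1}\Sigma_R$.

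\begin{theorem}\label{th:cap}
If $\Sigma_R$ is a multiple of $\Sigma_E$, then $C_{\rm sec}(\rho)=C_G(\rho)$ for all $\rho>0$. Otherwise $C_{\rm sec}(\rho)>0$ for all $\rho>0$, and
\begin{equation}\label{gap}
\lim_{\rho\to\infty}C_{\rm sec}(\rho)>\log^+\lambda_+\ge\sup_{\rho>0}C_G(\rho).
\end{equation}
\end{theorem}
The proof is in Appendix \ref{app:cap}.

The first statement follows from the coupling argument of \cite{LinLin}, and the new part is \eqref{gap}. Artificial noise \cite{Goel} and non-Gaussian inputs \cite{LYT,Leroy} are known to help in other fading models. Here one or the other helps for \emph{every} non-proportional pair, even if $\Sigma_R\succ\Sigma_E$. We do not determine $C_{\rm sec}$ for such pairs.

\section{Conditional Gradient Iteration}\label{sec:alg}

Theorem \ref{th:main} turns the Frank--Wolfe method \cite{FW} into a global algorithm. Put
\[
\Lambda=1+\rho\max\{\lambda_{\max}(\Sigma_R),\lambda_{\max}(\Sigma_E)\}.
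\]
Given $Q_k\in\Omega$, let $u_k$ be a unit eigenvector of $\Theta(Q_k)$ for its largest eigenvalue, and set
\begin{equation}\label{iter}
Q_{k+1}=(1-\eta_k)Q_k+\eta_ku_ku_k^\dagger,\qquad\eta_k=\frac{\gamma(Q_k)}{4\Lambda^2}.
\end{equation}
Since $-\rho\Sigma_E\preceq\Theta\preceq\rho\Sigma_R$, we have $\gamma\le2\Lambda$, so $\eta_k\in[0,1]$. The bound \eqref{cert} serves as a stopping rule.

\begin{theorem}\label{th:alg}
Assume \eqref{A}. For every $Q_0\in\Omega$, the iterates \eqref{iter} converge to $Q^\circ$, and
\[
C^\circ-C_s(Q_k)\le\frac{128\,\Lambda^4(1+\log\Lambda)^2}{k}\qquad(k\ge1).
\]
\end{theorem}
\begin{IEEEproof}
Write $\delta_k=C^\circ-C_s(Q_k)$ and $\gamma_k=\gamma(Q_k)$. Jensen's inequality gives $c_R\ge1/\Lambda$ and $|C_s|\le\log\Lambda$ on $\Omega$. If $\gamma_k\le1/(2\Lambda)$, then $\delta_k\le4\Lambda\gamma_k$ by \eqref{cert}. Otherwise $\delta_k\le2\log\Lambda\le4\Lambda\gamma_k\log\Lambda$. In both cases $\delta_k\le K\gamma_k$, where $K=4\Lambda(1+\log\Lambda)$.

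In the direction $X=u_ku_k^\dagger-Q_k$, the second derivative of $C_s$ is at least
\[
-\E(\rho h_R^\dagger Xh_R)^2\ge-\E(\rho|h_R^\dagger u_k|^2)^2-\E(\rho h_R^\dagger Q_kh_R)^2\ge-4\Lambda^2 .
\]
Hence
\[
\delta_{k+1}\le\delta_k-\eta_k\gamma_k+2\Lambda^2\eta_k^2=\delta_k-\frac{\gamma_k^2}{8\Lambda^2}\le\delta_k-\frac{\delta_k^2}{8\Lambda^2K^2}.
\]
So $1/\delta_k$ increases by at least $1/(8\Lambda^2K^2)$ at each step, unless $\delta_k$ reaches zero. This proves the bound, and $Q_k\to Q^\circ$ follows from \eqref{growth}.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

With statistical information on both channels, the Gaussian covariance problem for the Rayleigh MISO wiretap channel has a single KKT point whenever a positive rate exists. This point is the global optimum, its rank is controlled by $\Sigma_R-\Sigma_E$, and a first-order iteration finds it. Uniqueness of the KKT point fails when the legitimate channel is known. The secrecy capacity for non-proportional covariances remains open, but at high SNR it strictly exceeds the Gaussian rate.

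\appendices

\section{Proof of Lemma \ref{lem:f}}\label{app:f}

For $t\ge0$ put
\[
R_t=(I+tA)^{-1},\qquad w(t)=\E\,e^{-t(1+\|g\|^2)}=\frac{e^{-t}}{\det(I+tA)} .
\]
The identity $1/a=\int_0^\infty e^{-ta}\dd t$ and Gaussian integration give
\begin{equation}\label{ints}
c=\int_0^\infty w\dd t,\quad M=\int_0^\infty wAR_t\dd t,\quad
\nabla f=\int_0^\infty wR_t\dd t,\quad-\nabla c=\int_0^\infty twR_t\dd t .
\end{equation}
Every derivative of an integrand is bounded, locally uniformly in $A\succeq0$, by $e^{-t}$ times a polynomial in $t$. So $f$, $c$ and $M$ are smooth on the closed cone.

Work in an eigenbasis of $A$, with eigenvalues $a_i$. Let $k_i$ and $l_i$ be the diagonal entries of $\nabla f$ and $-\nabla c$. Put $Z_i=1+\|g\|^2+a_i|\xi|^2$, where $\xi\sim\CN(0,1)$ is independent of $g$. The Laplace transform of $Z_i$ is $w(t)/(1+ta_i)$, so $k_i=\E Z_i^{-1}$ and $l_i=\E Z_i^{-2}$. Jensen's inequality gives $k_i\ge1/(1+2\Tr A)$ and $k_i^2\le l_i$.

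By \eqref{ints}, $c=k_i+a_il_i$ and $a_ik_i=M_{ii}\le1$. Therefore $ck_i=k_i^2+a_ik_il_i\le2l_i$, which means that $\nabla(f+2\log c)\preceq0$. Integrating from $A$ to $A'$ completes the proof.

\section{Proof of Lemma \ref{lem:diff}}\label{app:diff}

Define
\[
S(A)=\frac{M(A)}{c(A)},\qquad\sigma=\frac1c=1+\Tr S .
\]
Since $M=S/(1+\Tr S)$, it suffices to prove that $S$ is a diffeomorphism of $\{A\succ0\}$ onto itself.

Let $s,t$ be independent random variables with density $w/c$, so that $S=\E[AR_t]$. In the direction $X$, the derivative of $AR_t$ is $R_tXR_t$, and that of $\log w(t)$ is $-t\Tr(R_tX)$. Also $sR_s-tR_t=(s-t)R_sR_t$ and $AR_t-AR_s=(s-t)A^2R_sR_t$. Hence
\begin{equation}\label{DS}
\mathrm{D}S(A)[X]=\E[R_tXR_t]+\tfrac12\E\big[(s-t)^2A^2R_sR_t\Tr(R_sR_tX)\big].
\end{equation}
In an eigenbasis of $A$, this map multiplies each off-diagonal entry of $X$ by a positive number. On the vector of diagonal entries it acts by a matrix $D_1+D_2H$, where $D_1\succ0$ and $D_2\succeq0$ are diagonal and $H\succeq0$. The eigenvalues of $D_1^{-1}D_2H$ are nonnegative. So $\mathrm{D}S(A)$ is invertible for every $A\succeq0$, including singular $A$.

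For $A\succ0$ put $P=A^{-1}$. Then $S=-\nabla_P\log Z(P)$, where $Z(P)=\int_0^\infty e^{-t}\det(P+tI)^{-1}\dd t$. The integrand is strictly log-convex in $P$, hence so is $Z$. Thus $S$ is injective.

The image of $S$ is open, because $S$ is a local diffeomorphism. It is also closed in $\{S\succ0\}$. Indeed, if $S(A_k)$ converges to a positive definite matrix, then $c(A_k)$ is bounded below, so $A_k$ is bounded. Since $S(A_k)\preceq A_k$, every limit point of $A_k$ is positive definite. By connectedness, $S$ is onto.

\section{Proof of Lemma \ref{lem:key}}\label{app:key}

By Appendix \ref{app:diff}, we may regard $A$ as a function of $S\succ0$. Let $\T=\mathrm{D}A(S)$ and $\B=\mathrm{D}^2A(S)$. Since $\mathrm{D}S(A)$ is invertible on the closed cone, $\T$ and $\B$ are smooth functions of $A\succeq0$. Near $A=0$ we have $\T=\mathrm{id}+O(\|A\|)$ and $\sigma=1+O(\|A\|)$. Define the linear map
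\[
\G Y=AY+YA-\sigma\T Y .
\]

\subsection*{Step 1: A flow}
Fix $A^0\succ0$, and put $A(\tau)=A^0(I-\tau A^0)^{-1}$ for $\tau\le0$. A dot denotes $\mathrm{d}/\mathrm{d}\tau$. Then $\dot A=A^2$, and $A(\tau)=I/|\tau|+O(\tau^{-2})$ as $\tau\to-\infty$.

Let $w$ and $R_t$ be those of $A^0$. The weight in \eqref{ints} for $A(\tau)$ is $t\mapsto w(t+|\tau|)/w(|\tau|)$. Therefore
\[
S(A(\tau))=\frac{\int_{|\tau|}^\infty wA^0R_t\dd t}{\int_{|\tau|}^\infty w\dd t},\qquad
\sigma(A(\tau))=\frac{w(|\tau|)}{\int_{|\tau|}^\infty w\dd t}.
\]
Differentiation gives $\dot S=\sigma(A-S)$. Since $\dot A=\T\dot S$ and $A^0$ is arbitrary, we obtain the identity
\begin{equation}\label{pde}
\T[A-S]=A^2/\sigma\qquad(S\succ0).
\end{equation}
Differentiate \eqref{pde} once and twice with respect to $S$ in a fixed direction $X$, and multiply by $\sigma$. Using $\mathrm{D}\sigma[X]=\Tr X$, we get
\begin{align}
\dot\T X=\sigma\B[X,A-S]&=\G\T X+\sigma\T X-(\Tr X)A^2/\sigma,\label{d1}\\
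\sigma\,\mathrm{D}^3A[X,X,A-S]+2\sigma\B[X,\T X-X]&=\G\B[X,X]+2N^2,\label{d2}
\end{align}
where $N$ is the Hermitian matrix
\[
N=\T X-(\Tr X)A/\sigma .
\]

\subsection*{Step 2: A sign property}
We claim that, for every $A\succ0$,
\begin{equation}\label{sign}
y^\dagger\T[xx^\dagger]\,y<0\qquad\text{for all orthonormal }x,y .
\end{equation}
For $n=1$ there is nothing to prove.

We first check \eqref{sign} far back along the flow. The moments of the density $w/c$ satisfy $m_1=1+O(\|A\|)$ and $m_2=2+O(\|A\|)$. By \eqref{DS}, $\mathrm{D}S=\mathrm{id}-m_1\mathcal{L}_1+\mathcal{L}_2+O(\|A\|^3)$, where
\[
\mathcal{L}_1X=AX+XA,\qquad
\mathcal{L}_2X=m_2(A^2X+AXA+XA^2)+(m_2-m_1^2)A^2\Tr X .
\]
So $\T=\mathrm{id}+m_1\mathcal{L}_1+m_1^2\mathcal{L}_1^2-\mathcal{L}_2+O(\|A\|^3)$. For orthonormal $x,y$ this gives
\begin{align*}
y^\dagger\T[xx^\dagger]y&=(2m_1^2-m_2)|y^\dagger Ax|^2-(m_2-m_1^2)\|Ay\|^2+O(\|A\|^3)\\
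&=-\|Ay\|^2+O(\|A\|^3).
\end{align*}
At $A(\tau)$ this is $-\tau^{-2}+O(|\tau|^{-3})$, uniformly in $x,y$. Thus \eqref{sign} holds for all sufficiently negative $\tau$.

Suppose that \eqref{sign} fails at $A^0$. By compactness, there is a first time $\tau_0\le0$ at which some orthonormal pair $x,y$ gives the value zero. At that time all orthogonal pairs give nonpositive values, and
\begin{equation}\label{first}
y^\dagger\dot\T[xx^\dagger]\,y\ge0 .
\end{equation}
Put $U=\T[xx^\dagger]$ and $V=\T^*[yy^\dagger]$, where $\T^*$ is the adjoint of $\T$. The form $U$ is negative semi-definite on $x^\perp$ and vanishes at $y$, so $Uy=\alpha x$ for some $\alpha\in\mathbb{C}$. Likewise $V$ is negative semi-definite on $y^\perp$, and $Vx=\beta y$.

For $\epsilon\in\mathbb{C}$, the vectors $x+\epsilon y$ and $y-\bar\epsilon x$ are orthogonal. Their value is $2\operatorname{Re}[\epsilon(\bar\beta-\alpha)]+O(|\epsilon|^2)$, and it is nonpositive. Hence $\beta=\bar\alpha$.

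Complete $x,y$ to an orthonormal basis, and let $U_\perp,V_\perp\preceq0$ be the compressions of $U,V$ to $\{x,y\}^\perp$. The only nonzero entry of $U$ in column $y$ is $U_{xy}=\alpha$, and the only one of $V$ in column $x$ is $V_{yx}=\bar\alpha$. Therefore
\[
y^\dagger\T[U]\,y=\Tr(UV)=2|\alpha|^2+\Tr(U_\perp V_\perp)\ge2|\alpha|^2 .
\]
Now \eqref{d1} gives
\begin{align*}
y^\dagger\dot\T[xx^\dagger]y&=2\operatorname{Re}(\alpha\,y^\dagger Ax)-\sigma\Tr(UV)-\frac{\|Ay\|^2}{\sigma}\\
&\le2|\alpha|\,\|Ay\|-2\sigma|\alpha|^2-\frac{\|Ay\|^2}{\sigma}\le-\frac{\|Ay\|^2}{2\sigma}<0 .
\end{align*}
This contradicts \eqref{first}, and \eqref{sign} is proved.

\subsection*{Step 3: A positive propagator}
Let $Y\succeq0$ and $Yy=0$. Then $Y$ is a sum of matrices $xx^\dagger$ with $x\perp y$, so \eqref{sign} gives
\[
y^\dagger(\G Y)y=-\sigma\,y^\dagger(\T Y)y\ge0 .
\]
In the terminology of \cite{SV}, $\G$ is cross-positive. Let $\Phi(\tau)$ be the linear map that sends $Y(\tau)$ to $Y(0)$ for solutions of $\dot Y=\G Y$ along the flow.

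We show that $\Phi(\tau)$ preserves positive semi-definiteness. Solve $\dot Y=\G Y+\epsilon I$, with $\epsilon>0$, from a positive definite initial value. At a first time at which $Y$ had a unit null vector $y$, we would have $y^\dagger\dot Yy\ge\epsilon$, which is impossible. Now let $\epsilon\downarrow0$ and use continuity. Since $\Phi(\tau)$ is invertible, it is an open map, so it also preserves positive definiteness.

\subsection*{Step 4: Monotonicity}
From $S=M/(1-\Tr M)$ we get
\begin{equation}\label{DMinv}
\mathrm{D}M(A)^{-1}[X]=\sigma\,\T[X+(\Tr X)S].
\end{equation}
Fix $X\succ0$, and put $U(\tau)=\T[X+(\Tr X)S]$ along the flow. The argument of $\T$ has trace $\sigma\Tr X$. By \eqref{d1} and \eqref{pde},
\[
\dot U=\G U+\sigma U-(\Tr X)A^2+(\Tr X)\,\sigma\T[A-S]=\G U+\sigma U .
\]
Thus $U(0)$ is a positive multiple of $\Phi(\tau)U(\tau)$. As $\tau\to-\infty$, we have $U(\tau)\to X\succ0$. So $U(0)\succ0$ by Step 3, which proves part 1).

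\subsection*{Step 5: Convexity}
Given a Hermitian matrix $X$, let $X(\tau)$ solve $\dot X=\sigma(\T X-X)$ with $X(0)=X$. Put $B(\tau)=\B[X(\tau),X(\tau)]$. Then $\dot B$ is the left side of \eqref{d2}, so
\[
\dot B=\G B+2N^2,\qquad
B(0)=\Phi(-T)B(-T)+2\int_{-T}^0\Phi(\tau)[N(\tau)^2]\dd\tau .
\]
As $\tau\to-\infty$, we have $\sigma(\T-\mathrm{id})=O(1/|\tau|)$ and $\G=-\mathrm{id}+O(1/|\tau|)$, and $\B$ is bounded. By Gronwall's inequality, $B(-T)$ grows at most polynomially in $T$, while the norm of $\Phi(-T)$ is at most $e^{-T}$ times a polynomial. So the first term tends to zero. The integrand is positive semi-definite by Step 3. Hence, at $A^0$,
\begin{equation}\label{convex}
\B[X,X]\succeq J(A^0,X):=2\int_{-1}^0\Phi(\tau)[N(\tau)^2]\dd\tau\succeq0 .
\end{equation}

We now make this bound uniform. The coefficients of the differential equations above extend continuously to all $A^0\succeq0$. Hence so does $J$, and its integrand remains positive semi-definite. If $J(A^0,X)=0$, then $N(0)=0$, because $\Phi(0)=\mathrm{id}$. This means that $X=(\Tr X/\sigma)\,\mathrm{D}S(A^0)[A^0]$. Taking traces, with $g\sim\CN(0,A^0)$, gives
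\[
\Tr X=\Tr X\cdot\frac{-\mathrm{D}c(A^0)[A^0]}{c(A^0)}
=\Tr X\cdot\frac{\E\big[\|g\|^2(1+\|g\|^2)^{-2}\big]}{\E\big[(1+\|g\|^2)^{-1}\big]} .
\]
The last ratio is less than one, so $\Tr X=0$, and then $X=0$. By compactness, on each bounded set of matrices $A$ there is $\kappa'>0$ such that
\begin{equation}\label{strong}
\Tr\B[X,X]\ge\kappa'\|X\|^2 .
\end{equation}

\subsection*{Step 6: Proof of part 2)}
Let $S,M,c$ belong to $A$, and $S',M',c'$ to $A'$. Put $X=S'-S$. By Taylor's formula and \eqref{convex},
\[
\mathcal{E}(A,A'):=A'-A-\T X=\int_0^1(1-r)\,\B_{S+rX}[X,X]\dd r\succeq0 ,
\]
where $\T$ is evaluated at $S$. Since $\Tr(M'-M)=c-c'$, we have
\[
M'-M+\Tr(M'-M)\,S=c'X .
\]
So \eqref{DMinv} gives $\mathrm{D}M(A)^{-1}[M'-M]=(c'/c)\,\T X$, which is \eqref{tangent}.

Finally, let $A,A'$ range over a bounded set. Then $\Tr(S+rX)$ is bounded, and hence so are the matrices $A(S+rX)$. On these segments $\T$ is bounded, so $\|A'-A\|$ is at most a constant times $\|X\|$. The lower bound on $\Tr\mathcal{E}$ now follows from \eqref{strong}.

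\section{Proof of Theorem \ref{th:cap}}\label{app:cap}

We use the following facts from \cite{Wyner,CK}, in their usual form with a power constraint and with the fading counted as part of the output.
\begin{itemize}
\item If $U\to x\to(y_R,y_E)$ is a Markov chain, $(U,x)$ is independent of the fading, and $\E\|x\|^2<\rho$, then the rate $I(U;y_R|h_R)-I(U;y_E|h_E)$ is achievable.
\item The secrecy capacity depends only on the two marginal channels. For a degraded pair, it is the supremum of the above difference with $U=x$.
\end{itemize}
The eavesdropper's knowledge of $h_R$ is immaterial, since $h_R$ is independent of the message and of her other observations.

\subsection*{Proportional covariances}
Let $\Sigma_R=a\Sigma_E$. Following \cite{LinLin}, couple the channels by $h_R=\sqrt a\,h_E$. If $a\le1$, the legitimate channel is a degraded version of the eavesdropper's channel, so $C_{\rm sec}=0=C_G$. If $a>1$, we can couple the noises so that $y_E$ is a degraded version of $y_R$. Then $C_{\rm sec}=\sup_xI(x;y_R|y_E,h_E)$. For given second moments, a Gaussian input maximizes the conditional entropy of $y_R$ given $y_E$, simultaneously for all values of $h_E$. Full power is best by Corollary \ref{cor:snr}, so $C_{\rm sec}=C_G$.

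\subsection*{Non-proportional covariances}
Now $\lambda_+>\lambda_-$. Since $\Sigma_R\preceq\lambda_+\Sigma_E$,
\[
F(Q,\rho\Sigma_R)\le F(Q,\rho\lambda_+\Sigma_E)\le\log^+\lambda_++F(Q,\rho\Sigma_E).
\]
This is the second inequality in \eqref{gap}. It remains to find one input of finite power whose rate exceeds $\log^+\lambda_+$. The first inequality then follows because $C_{\rm sec}$ is nondecreasing. Positivity at every $\rho$ follows by time sharing with silence.

Choose $u_\pm$ with $u_\pm^\dagger\Sigma_Ru_\pm=\lambda_\pm u_\pm^\dagger\Sigma_Eu_\pm>0$. For $h=h_R$ or $h=h_E$, put $\alpha=h^\dagger u_+$ and $\beta=h^\dagger u_-$. Write $\E_R$ and $\E_E$ for the two expectations. Since $\alpha$ and $\beta$ are Gaussian,
\begin{equation}\label{logs}
(\E_R-\E_E)\log|\alpha|^2=\log\lambda_+,\qquad(\E_R-\E_E)\log|\beta|^2=\log\lambda_- .
\end{equation}

\emph{The case $\lambda_+\le1$.} Let $U$ and $\xi$ be independent $\CN(0,1)$ variables, and send $x=L^2Uu_++L\xi u_-$. The second term is artificial noise. At either receiver, as $L\to\infty$,
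\[
I(U;y|h)=\E\log\frac{1+L^4|\alpha|^2+L^2|\beta|^2}{1+L^2|\beta|^2}
=\log L^2+\E\log\frac{|\alpha|^2}{|\beta|^2}+o(1).
\]
By \eqref{logs}, the secrecy rate tends to $\log(\lambda_+/\lambda_-)>0$.

\emph{The case $\lambda_+>1$.} Let $\zeta\in\mathbb{C}$ have the density
\[
p(z)=\frac6\pi\,\frac{|z|^2}{(1+|z|^2)^4},
\]
which has a finite second moment, and let $\xi\sim\CN(0,1)$. For $b>0$ and $0<\epsilon<1$, let $x_0=\zeta u_+$ with probability $1-\epsilon$, and $x_0=b\xi u_-$ with probability $\epsilon$. Take $U=x=Lx_0$.

Let $\mathsf{h}$ denote differential entropy for a fixed channel vector. Then
\[
I(x;y|h)=\E\,\mathsf{h}(h^\dagger x_0+v/L)+\log L^2-\log\pi e .
\]
For a variable with a density and a finite second moment, the entropy after adding Gaussian noise decreases to the original entropy as the noise variance tends to zero. By monotone convergence, the secrecy rate therefore tends to
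\[
R_\infty=(\E_R-\E_E)\,\mathsf{h}(h^\dagger x_0)\qquad(L\to\infty).
\]

Given $h$, the variable $h^\dagger x_0/\alpha$ has the density $m=(1-\epsilon)p+\epsilon q$, where $q$ is the density of $z=b\beta\xi/\alpha$. With $D$ denoting relative entropy,
\begin{align*}
\mathsf{h}(h^\dagger x_0)&=\log|\alpha|^2+(1-\epsilon)\mathsf{h}(p)-\epsilon\int q\log p-D(m\|p),\\
-\int q\log p&=\log\frac\pi6-\E_\xi\log|z|^2+4\,\E_\xi\log(1+|z|^2).
\end{align*}
The second line shows that $D(q\|p)$ has a finite mean over $h$.

Write $D(m\|p)=\int p\,\psi\big(1+\epsilon(q/p-1)\big)$, where $\psi(t)=t\log t-t+1$. The function $\psi$ is convex, and $\psi(1)=\psi'(1)=0$. So the integrand divided by $\epsilon$ decreases to zero as $\epsilon\downarrow0$, and it is dominated by its value at $\epsilon=1$. Hence $\E\,D(m\|p)=o(\epsilon)$ at both receivers, for fixed $b$. Using \eqref{logs}, we obtain
\[
R_\infty=\log\lambda_++\epsilon\Big[\log\frac{\lambda_+}{\lambda_-}+4(\E_R-\E_E)\,\E_\xi\log(1+|z|^2)\Big]+o(\epsilon).
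\]
The second term in the bracket tends to zero as $b\downarrow0$, by dominated convergence. Choose $b$ so that the bracket is positive, then $\epsilon$ small, and then $L$ large. The resulting rate exceeds $\log\lambda_+$, which completes the proof.

\end{document}
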